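\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\bH}{\mathbf{H}}

\begin{document}
\title{Convex Embeddings in Lexicographic Products:\\ a Short Proof%
\footnote{{\it Mathematics Subject Classification}: Primary 06A05.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Kuhlmann, Kuhlmann and Shelah proved that a cofinal subset of a chain
$\Gamma$ without last element has no convex embedding in a
lexicographic product indexed by $\Gamma$, provided that no base point
is last in its factor. We give a short proof, by a single recursion for
maps from $\Gamma$ to itself. The argument also gives information on
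embeddings that are not convex and on products with bounded supports.
\end{abstract}

\section{Introduction}
We begin by fixing notation. A {\bf chain} is a totally ordered set.
Take a non-empty chain $\Gamma$ and, for each $\gamma\in\Gamma$, a
chain $\Delta_\gamma$ with a base point $0_\gamma\in\Delta_\gamma$. A
family $a\in\prod_{\gamma\in\Gamma}\Delta_\gamma$ has {\bf support}
$\supp(a)=\{\gamma\mid a_\gamma\ne 0_\gamma\}$. The families whose
support is well-ordered form the {\bf lexicographic product}
\[\bH\>=\>\bH_{\gamma\in\Gamma}\,\Delta_\gamma\;.\]
Since a union of two well-ordered subsets of $\Gamma$ is well-ordered,
distinct $a,b\in\bH$ have a first index $\gamma$ at which they differ,
and $a<b$ means that $a_\gamma<b_\gamma$ at this index. The family with
empty support is written $0$. When all factors are the same chain
$\Delta$, with the same base point $0_\Delta$, the product is the
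{\bf lexicographic power} $\Delta^\Gamma$.

An {\bf embedding} of chains is a strictly increasing map. It is
{\bf convex} if its image contains every element lying between two
elements of the image. We count the empty set as well-ordered, and we
use the axiom of choice freely.

Convex embeddings arise in the study of power series fields.
F.-V.~Kuhlmann, S.~Kuhlmann and S.~Shelah showed in [K--K--S1] that for
a nontrivial ordered abelian group $G$, the ordered field
$\mathbb{R}((G))$ carries no exponential. They reduced this to a
statement about chains:

\begin{theorem}[{[K--K--S1]}]\label{old}
If neither of the non-empty chains $\Gamma$ and $\Delta$ has a last
element, then no cofinal subset of $\Gamma$ has a convex embedding in
$\Delta^\Gamma$.
\end{theorem}

In [K--K--S2] they allowed the factors to vary and to have last
elements, asking only that the base points are not last. This is the
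main theorem of that paper, and Theorem~\ref{main} below. The proofs we
know are those of these two papers. Both use two inductions: one over
$\mathbb{N}$ builds the first row of an infinite matrix, and a
transfinite one adds the remaining rows. The first induction is the
larger part of the work in [K--K--S2], where it involves seven
interlocking sequences.

We show that the first induction can be dispensed with altogether. We
run the transfinite recursion at all points of $\Gamma$ at once, in a
form that needs no initial values. Two ingredients come from
[K--K--S2]: truncating the middle one of three points of the image, and
using earlier values of the recursion as supports of later ones. The
second has other precedents. It is the standard proof of Kurepa's
theorem [Ku] that the well-ordered subsets of an ordered set, ordered
by end extension, admit no strictly increasing map into that set.
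Related arguments with a shift of the index occur in the work of
Hyttinen and V\"a\"an\"anen on trees [H--V], and in van der Hoeven's
construction of long transseries [vdH], where the shift is composition
with the logarithm. No result of these works is used in our proofs.

Section~\ref{sectmain} contains the whole proof of the main theorem. In
Section~\ref{secteq} we deduce the necessary conditions of [K--K--S2]
for the solvability of lexicographic functional equations. In
Section~\ref{sectweak} we apply the same argument under weaker
hypotheses.

\section{Impossibility of convex embeddings}\label{sectmain}
For $\Gamma'\subseteq\Gamma$ and $\gamma\in\Gamma$, we write
$\Gamma'_{>\gamma}=\{x\in\Gamma'\mid x>\gamma\}$.

\begin{theorem}[{[K--K--S2]}]\label{main}
Let $\Gamma'$ be cofinal in a non-empty chain $\Gamma$ without last
element, and assume that no $0_\gamma$ is last in $\Delta_\gamma$. Then
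no embedding $\iota:\Gamma'\to\bH_{\gamma\in\Gamma}\,\Delta_\gamma$ is
convex.
\end{theorem}

\begin{proof}
Assume that $\iota$ is convex, and fix $1_\delta>0_\delta$ in each
$\Delta_\delta$. For each $\gamma\in\Gamma$ choose $x<y<z$ in
$\Gamma'_{>\gamma}$, and let $\gamma^*\in\Gamma$ be the larger of the
two indices at which $\iota y$ first differs from $\iota x$ and from
$\iota z$. For a well-ordered set $S\subseteq\Gamma'_{>\gamma^*}$,
consider the family
\[a_\delta=\begin{cases}
(\iota y)_\delta & \text{if }\delta\le\gamma^*,\\
1_\delta & \text{if }\delta\in S,\\
0_\delta & \text{otherwise.}
\end{cases}\]
Its support lies in $\supp(\iota y)\cup S$, so $a\in\bH$. It agrees
with $\iota y$ up to and including $\gamma^*$, so $\iota x<a<\iota z$.
By convexity, $a$ is the image of an element
$\varphi_\gamma(S)\in\Gamma'_{>\gamma}$. Moreover,
\begin{equation}\label{mono}
S\subsetneq T\;\Longrightarrow\;\varphi_\gamma(S)<\varphi_\gamma(T)\;,
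\end{equation}
because the two families first differ at $\delta=\min(T\setminus S)$,
where their entries are $0_\delta$ and $1_\delta$ respectively.

For each ordinal $\alpha$, define a map $f_\alpha$ on $\Gamma$ by
\begin{equation}\label{rec}
f_\alpha(\gamma)\>=\>
\varphi_\gamma\bigl(\{f_\beta(\gamma^*)\mid\beta<\alpha\}\bigr)
\>\in\>\Gamma'_{>\gamma}\;.
\end{equation}
We check by induction that $f_\alpha$ is defined and that
$f_\beta(\gamma)<f_\alpha(\gamma)$ for all $\beta<\alpha$ and all
$\gamma$. By the induction hypothesis,
$(f_\beta(\gamma^*))_{\beta<\alpha}$ is a strictly increasing sequence
in $\Gamma'_{>\gamma^*}$. Its range is thus well-ordered, so
(\ref{rec}) makes sense. For $\beta<\alpha$ this range properly
contains $\{f_\xi(\gamma^*)\mid\xi<\beta\}$, so (\ref{mono}) gives
$f_\beta(\gamma)<f_\alpha(\gamma)$.

For any fixed $\gamma$, the map $\alpha\mapsto f_\alpha(\gamma)$ now
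injects the ordinals into the set $\Gamma'$, which is absurd.
\end{proof}

Theorem~\ref{old} is the special case in which all factors are equal
and have no last element.

\begin{remark}
The values of the $f_\alpha$ along an orbit
$\gamma,\gamma^*,\gamma^{**},\dots$ form an array like the matrix of
[K--K--S2]. There, the other rows are obtained by adding entries to the
images of the first row. That row must therefore be built beforehand,
so that each image vanishes wherever the next column may place an entry
and stays inside $\iota\Gamma'$ afterwards. Here, $\varphi_\gamma$
overwrites everything beyond $\gamma^*$ and accepts every well-ordered
subset of $\Gamma'_{>\gamma^*}$, including the empty one. Hence the
choices for different $\gamma$ are independent, there are no side
conditions to maintain, and (\ref{rec}) covers the initial, successor
and limit stages alike.
\end{remark}

\begin{corollary}\label{last}
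If $0_\Delta$ is not last in $\Delta$, then every non-empty chain
$\Gamma$ with a convex embedding in $\Delta^\Gamma$ has a last element.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{main} with $\Gamma'=\Gamma$.
\end{proof}

\section{Consequences for the functional equations}\label{secteq}
Write $(\Delta^\Gamma)^{<0}$ and $\Delta^{<0_\Delta}$ for the sets of
elements below $0$ and below $0_\Delta$, respectively. The next two
results are from [K--K--S2]. The first is proved there by a further
transfinite recursion, but it follows from Corollary~\ref{last} without
one.

\begin{corollary}
If $\Delta^\Gamma\simeq\Gamma$ for some non-empty chain $\Gamma$, then
$0_\Delta$ is last in $\Delta$.
\end{corollary}

\begin{proof}
Suppose that there is $1_\Delta>0_\Delta$. By Corollary~\ref{last},
$\Gamma$ has a last element, and hence $\Delta^\Gamma$ has a last
element $a$. No entry of $a$ can be raised, so every entry is last in
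$\Delta$. Thus $\Gamma=\supp(a)$ is well-ordered. Sending $\gamma$ to
the family with entry $1_\Delta$ at $\gamma$ and $0_\Delta$ elsewhere
is a strictly decreasing map from $\Gamma$ to
$\Delta^\Gamma\simeq\Gamma$. So $\Gamma$ is also well-ordered in the
reverse order, and is therefore finite. But then
$|\Delta^\Gamma|\ge 2^{|\Gamma|}>|\Gamma|$, a contradiction.
\end{proof}

\begin{corollary}
If $0_\Delta$ is not last in $\Delta$ and
$(\Delta^\Gamma)^{<0}\simeq\Gamma$ for some non-empty chain $\Gamma$,
then $\Delta^{<0_\Delta}$ has a last element.
\end{corollary}

\begin{proof}
The set $(\Delta^\Gamma)^{<0}$ is convex in $\Delta^\Gamma$, so by
Corollary~\ref{last} it has a last element $a$. For
$\gamma=\min\supp(a)$ we have $a_\gamma<0_\Delta$. If
$a_\gamma<d<0_\Delta$, then the family with entry $d$ at $\gamma$ and
$0_\Delta$ elsewhere lies strictly between $a$ and $0$, which is
impossible. So $a_\gamma$ is last in $\Delta^{<0_\Delta}$.
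\end{proof}

Both conditions are also sufficient for the existence of a non-empty
solution. This is shown in Section~3 of [K--K--S2] by an explicit
construction that does not depend on Theorem~\ref{main}.

\section{Weaker hypotheses}\label{sectweak}
In this section, $\Gamma$, $\Gamma'$ and the $\Delta_\gamma$ are as in
Theorem~\ref{main}. Convexity served only to produce the maps
$\varphi_\gamma$, and less is needed for that. A {\bf ball} is a set of
the form
\[B(c,\eta)=\{a\in\bH\mid a_\delta=c_\delta\text{ for all }
\delta\le\eta\}\qquad(c\in\bH,\ \eta\in\Gamma)\;.\]

\begin{proposition}
For every embedding $\iota:\Gamma'\to\bH$ there is $\gamma\in\Gamma$
such that $\iota(\Gamma'_{>\gamma})$ contains no ball.
\end{proposition}

\begin{proof}
Otherwise, choose for each $\gamma$ a ball
$B(c,\gamma^*)\subseteq\iota(\Gamma'_{>\gamma})$. Define the family $a$
as in the proof of Theorem~\ref{main}, with $c$ in place of $\iota y$.
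It lies in this ball, so we again obtain maps $\varphi_\gamma$ with
values in $\Gamma'_{>\gamma}$ that satisfy (\ref{mono}). The recursion
(\ref{rec}) gives the same contradiction.
\end{proof}

For an infinite cardinal $\kappa$, let $\bH_\kappa$ be the subchain of
$\bH$ consisting of the families whose support has fewer than $\kappa$
elements. Convex embeddings in $\bH_\kappa$ can exist; they underlie
the exponential fields constructed in [K--S]. The recursion shows that
they force $\Gamma'$ to contain long sequences.

\begin{proposition}
If $\Gamma'$ has a convex embedding in $\bH_\kappa$, then every
$\Gamma'_{>\gamma}$ has a subset of order type $\kappa$.
\end{proposition}

\begin{proof}
In the proof of Theorem~\ref{main}, admit only sets $S$ with
$|S|<\kappa$. Then $|\supp(\iota y)\cup S|<\kappa$, so
$a\in\bH_\kappa$, and $\varphi_\gamma(S)$ is defined and satisfies
(\ref{mono}). For $\alpha<\kappa$, the set occurring in (\ref{rec}) has
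fewer than $\kappa$ elements. Hence the recursion runs through all
$\alpha<\kappa$, and $(f_\alpha(\gamma))_{\alpha<\kappa}$ is strictly
increasing in $\Gamma'_{>\gamma}$.
\end{proof}

For $\kappa>|\Gamma|$ we have $\bH_\kappa=\bH$, and the last
proposition reduces to Theorem~\ref{main}.

\bigskip\noindent
{\bf References}
{\small
\begin{list}{}{\setlength{\labelwidth}{6em}\setlength{\labelsep}{0em}%
\setlength{\leftmargin}{6em}\setlength{\itemsep}{0pt}}
\item[{[H--V]}\hfill] Hyttinen, T.\ -- V\"a\"an\"anen, J.: On Scott and
Karp trees of uncountable models, J.\ Symbolic Logic {\bf 55} (1990),
897--908
\item[{[K--K--S1]}\hfill] Kuhlmann, F.-V.\ -- Kuhlmann, S.\ --
Shelah, S.: Exponentiation in power series fields, Proc.\ Amer.\ Math.\
Soc.\ {\bf 125} (1997), 3177--3183
\item[{[K--K--S2]}\hfill] Kuhlmann, F.-V.\ -- Kuhlmann, S.\ --
Shelah, S.: Functional equations for lexicographic products,
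arXiv:math/0107206 (the version referred to here); published as
Functorial equations for lexicographic products, Proc.\ Amer.\ Math.\
Soc.\ {\bf 131} (2003), 2969--2976
\item[{[K--S]}\hfill] Kuhlmann, S.\ -- Shelah, S.: $\kappa$-bounded
exponential-logarithmic power series fields, Ann.\ Pure Appl.\ Logic
{\bf 136} (2005), 284--296
\item[{[Ku]}\hfill] Kurepa, G.: Ensembles ordonn\'es et leurs
sous-ensembles bien ordonn\'es, C.\ R.\ Acad.\ Sci.\ Paris {\bf 242}
(1956), 2202--2203
\item[{[vdH]}\hfill] van der Hoeven, J.: Asymptotique automatique,
Ph.D.\ thesis, Paris (1997)
\end{list}}
\end{document}
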